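\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\title[A short proof of boundary partial regularity]
{A short proof of boundary partial regularity for discontinuous quasiconvex integrals with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ok, Scilla and Stroffolini on partial H\"older continuity at the boundary for minimizers of
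\[
\mathcal F(u)=\int_\Omega f(x,u,Du)\dd x ,
\]
where $f$ is quasiconvex, non-degenerate and of Orlicz growth, VMO in $x$ and continuous in $u$. The proof rests on one Caccioppoli inequality and one compactness argument for the $L^1$ distance of $u$ from affine maps.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour near the boundary of minimizers of
\begin{equation}\label{functional}
\mathcal F(u):=\int_\Omega f(x,u,Du)\dd x,\qquad u:\Omega\to\R^N,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^1$ domain and the Dirichlet datum is of class $C^1$. The integrand is strongly quasiconvex, grows like an $N$-function $\phi$, and need not be continuous in $x$. Ok, Scilla and Stroffolini \cite{OSS} proved that a minimizer is H\"older continuous, with any exponent below one, near each boundary point which is of Lebesgue type for $Du$. Our purpose is to prove their theorem, under the same hypotheses, by simpler means.

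\emph{A brief review of earlier work.} Partial regularity for quasiconvex integrals is due to Evans \cite{Evans}, who combined a Caccioppoli inequality with the blow-up method used for systems by Giusti and Miranda \cite{GM}. Blow-up proofs for integrands depending on $(x,u)$ are given in \cite{AF,Ham96}, and a boundary version for systems in \cite{Ham07}. If the coefficients are merely continuous, $Du$ may be unbounded near a regular point. Foss and Mingione \cite{FM} dealt with this by normalizing the excess with the size of the gradient and showing that it stays small. Their method was taken to the boundary by Beck \cite{Beck} and to VMO coefficients by B\"ogelein, Duzaar, Habermann and Scheven \cite{BDHS}; see also \cite{Li} for almost minimizers. For general growth, interior results are found in \cite{DLSV,CO,GSS,Irving}, and a boundary result for superquadratic systems in \cite{Ok}. For a recent treatment of double phase growth by harmonic type approximations, see \cite{JO}.

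The proof in \cite{OSS} is the only one of Theorem~\ref{thm:main} that we know. It applies Gehring's lemma three times and builds a comparison map by Ekeland's principle. It then uses an $\A$-harmonic approximation lemma in Orlicz spaces, which in turn needs Lipschitz truncation and Calder\'on--Zygmund estimates on a smoothed half ball. Finally it iterates an excess defined by shifted $N$-functions, once at the boundary and once in the interior, and joins the two iterations. For several of these steps the details are found in \cite{DLSV,CO,GSS}.

\emph{Description of the proof.} We use Gehring's lemma once, and we need neither Ekeland's principle nor the approximation lemma or its ingredients. There are three reasons.

First, our excess is the normalized $L^1$ distance of the map itself from an affine map. It does not involve $\phi$, so no change of shift occurs in the iteration, and Rellich's theorem in $L^1$ is enough to pass to the limit in it. This is possible because of a Caccioppoli inequality with only an $L^1$ norm on its right-hand side, Lemma~\ref{lem:cacc}. That lemma serves both for the minimizer and for its blow-ups.

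Second, we only show that the excess stays below a fixed threshold $\eps$. Since $\eps$ is chosen before the neighbourhood of the boundary point, the errors caused by $x$, $u$, the boundary and the datum can all be made $o(\eps^2)$. They are collected in one term, which vanishes in the blow-up.

Third, the compactness argument allows balls at any distance from the boundary, so a single iteration suffices.

The individual devices have well-known origins. The normalization of the excess and the propagation of smallness come from \cite{FM}. Iterating affine approximations obtained by compactness is the scheme of \cite{AL,Caf,Savin}. Section~\ref{sec:cacc} follows Giaquinta and Giusti \cite{GG}, with Widman's hole filling \cite{Widman} and a standard interpolation; lowering the exponent to reach $L^1$ quantities is done for gradients in \cite{OSS}. The splitting in Step~2 of Proposition~\ref{prop:step} is that of Evans \cite{Evans}, and linearizing directly from almost minimality is as in \cite{DGG}. The function \eqref{Psi} is a rescaled form of the shifted $N$-functions of \cite{DE}. The only results used without proof are basic properties of Sobolev and Orlicz spaces and the textbook facts of Section~\ref{sec:classical}.

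\emph{Outline of the paper.} The hypotheses and the theorem are stated in Section~\ref{sec:ass}, and Section~\ref{sec:prel} contains the preliminaries. In Section~\ref{sec:cacc} we prove the Caccioppoli inequality, flatten the boundary and deduce higher integrability. Section~\ref{sec:reg} contains the compactness argument and the proof of the theorem.

\subsection{Assumptions and statement of the theorem}\label{sec:ass}

The assumptions are those of \cite{OSS}. Let $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ be an $N$-function; in particular $\phi(0)=0$ and $\phi'>0$ on $(0,\infty)$. We assume that
\begin{equation}\label{phi}
(p-1)\phi'(t)\le t\phi''(t)\le(q-1)\phi'(t)\qquad\text{for all }t>0,
\end{equation}
where $1<p\le q$. It is no restriction to take $p<2<q$. Write $\Omega_r(x):=\Omega\cap B_r(x)$.

The integrand $f:\Omega\times\R^N\times\R^{N\times n}\to\R$ is Borel measurable and of class $C^2$ in its last variable, to which $Df$ and $D^2f$ refer. There are constants $0<\nu\le L$ and non-decreasing concave functions $\omega,\omega_1:[0,\infty)\to[0,1]$, continuous and vanishing at $0$, such that the following hold for all $x\in\Omega$, $a,b\in\R^N$ and $P,Q\in\R^{N\times n}$.
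\begin{enumerate}[label={\rm(F\arabic*)},itemsep=3pt]
\item\label{F1} $\nu\phi(|P|)+f(x,a,0)\le f(x,a,P)\le L\phi(1+|P|)$.
\item\label{F2} $|Df(x,a,P)|\le L\phi'(1+|P|)$ and $|D^2f(x,a,P)|\le L\phi''(1+|P|)$.
\item\label{F3} For all balls $B\subset\Omega$ and all $\zeta\in C_c^\infty(B;\R^N)$,
\[
\int_B f(x,a,P+D\zeta(y))-f(x,a,P)\dd y\ge\nu\int_B\phi''(1+|P|+|D\zeta|)|D\zeta|^2\dd y .
\]
\item\label{F4} For $\bar x\in\overline\Omega$ and $0<r\le1$ there is $m_{\bar x,r}:\Omega_r(\bar x)\to[0,2L]$, independent of $a$ and $P$, such that
\[
\Big|f(x,a,P)-\fint_{\Omega_r(\bar x)}f(y,a,P)\dd y\Big|\le m_{\bar x,r}(x)\,\phi(1+|P|)\qquad\text{if }x\in\Omega_r(\bar x),
\]
and $\V(\rho):=\sup_{0<r\le\rho}\sup_{\bar x\in\Omega}\fint_{\Omega_r(\bar x)}m_{\bar x,r}\dd x$ tends to $0$ as $\rho\to0$.
\item\label{F5} $|f(x,a,P)-f(x,b,P)|\le L\,\omega(|a-b|)\,\phi(1+|P|)$.
\item\label{F6} $|D^2f(x,a,P+Q)-D^2f(x,a,P)|\le L\phi''(1+|P|)\,\omega_1\big(\frac{|Q|}{1+|P|}\big)$ if $|Q|\le\frac12(1+|P|)$.
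\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{OSS}}]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded $C^1$ domain, let $g\in C^1(\overline\Omega;\R^N)$, and assume \eqref{phi} and \ref{F1}--\ref{F6}. Let $u$ minimize \eqref{functional} in $g+W_0^{1,\phi}(\Omega;\R^N)$. Suppose that $x_0\in\partial\Omega$, with inward unit normal $\bnu$, satisfies
\begin{equation}\label{regular}
\liminf_{\rho\searrow0}\fint_{\Omega_\rho(x_0)}|Du-(D_{\bnu}u)_{\Omega_\rho(x_0)}\otimes\bnu|\dd x=0,
\qquad
\limsup_{\rho\searrow0}\,(|D_{\bnu}u|)_{\Omega_\rho(x_0)}<\infty .
\end{equation}
Then for every $\alpha\in(0,1)$ there is an open neighbourhood $U$ of $x_0$ with $u\in C^{0,\alpha}(U\cap\overline\Omega;\R^N)$.
\end{theorem}

The points where \eqref{regular} fails form the set $\mathrm{Sing}_u(\partial\Omega)$ of \cite{OSS}. In the notation of that paper, the theorem says that $\partial\Omega\setminus\partial\Omega_u\subset\mathrm{Sing}_u(\partial\Omega)$.

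\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $y=(y',y_n)$ and $\R^n_+:=\{y_n>0\}$. For any centre $y$ we put $B_r^+(y):=B_r(y)\cap\R^n_+$, and the centre is omitted when it is $0$. The mean of $G$ over $E$ is $(G)_E=\fint_EG$. The space $W^{1,\phi}$ consists of the Sobolev maps $w$ with $\phi(|w|)+\phi(|Dw|)\in L^1$, and $W^{1,\phi}_0$ is the closure of $C_c^\infty$ in it. The letter $c$ denotes constants which may depend on $n,N,\phi,f,g,\Omega$ and $x_0$, and on nothing else unless indicated.

\subsection{Some facts on growth functions}

Let $\K$ be the class of continuous functions $\Psi:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that
\begin{equation}\label{K}
a\Psi(t)\le\Psi(at)\le a^q\Psi(t)\qquad\text{for }a\ge1,\ t\ge0 .
\end{equation}
Then $\Psi(t)/t$ is non-decreasing and $\Psi(t_1+t_2)\le2^q(\Psi(t_1)+\Psi(t_2))$. We use these facts freely. For a probability measure $\mu$ and an integrable $G\ge0$ we have the Jensen type inequality
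\begin{equation}\label{jensen}
\Psi\Big(\int G\dd\mu\Big)\le2^q\int\Psi(G)\dd\mu .
\end{equation}
To see this, integrate $G\le a+a\Psi(G)/\Psi(a)$ with $a=\frac12\int G\dd\mu$.

Integrating \eqref{phi} gives $p\phi(t)\le t\phi'(t)\le q\phi(t)$. Hence $\phi(t)$, $t\phi'(t)$ and $t^2\phi''(t)$ are comparable, and $\phi,\phi^{1/p}\in\K$. For $\lambda\ge1$ and $0<\eps\le1$ define
\begin{equation}\label{Psi}
\Psi_{\lambda,\eps}(t):=\frac{\phi(\lambda(1+\eps t))}{\phi(\lambda)}\,\frac{t^2}{(1+\eps t)^2}.
\end{equation}
This function belongs to $\K$, because $t\Psi'_{\lambda,\eps}(t)/\Psi_{\lambda,\eps}(t)$ is a convex combination of $2$ and a number in $[p,q]$. Moreover,
\begin{gather}
\frac{t^2}{1+\eps t}\le\Psi_{\lambda,\eps}(t)\le(1+t)^q,\label{Psi1}\\
\Psi_{\lambda,\eps}(t)\le\frac{\phi(\lambda(1+\eps t))}{\eps^2\phi(\lambda)}\le2^q\big(\eps^{-2}+\Psi_{\lambda,\eps}(t)\big).\label{Psi2}
\end{gather}
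These follow from \eqref{K} for $\phi$; for the last inequality distinguish $\eps t\le1$ and $\eps t>1$.

\subsection{Some classical lemmas}\label{sec:classical}

We use the compactness of the embedding $W^{1,1}(B_r)\subset L^1(B_r)$ and Poincar\'e's inequality $\int_{B_r}|w-a|\le cr\int_{B_r}|Dw|$. Here $a=(w)_{B_r}$, or $a=0$ if $w$ vanishes on a fixed fraction of $B_r$. The next three results are found in \cite[Theorem~6.6, Theorem~2.9 and Section~10.2]{Giusti}, respectively.

\begin{lemma}[Gehring, Giaquinta--Modica]\label{lem:gehring}
Let $0\le G\in L^1(B_R)$ satisfy $\fint_BG\le\Lambda(\fint_{2B}G^{1/p})^p$ for all balls $B$ with $2B\subset B_R$. Then $(\fint_BG^s)^{1/s}\le c\fint_{2B}G$ for the same balls, where $s>1$ and $c$ depend only on $n,p,\Lambda$.
\end{lemma}

\begin{lemma}[Campanato]\label{lem:campanato}
Let $w\in L^1(B_\rho^+;\R^N)$, $0<\alpha<1$ and $C>0$. If $\inf_{a\in\R^N}\int_{B_t(y)\cap B_\rho^+}|w-a|\le Ct^{n+\alpha}$ for all $y\in B^+_\rho$ and $0<t\le2\rho$, then $w\in C^{0,\alpha}(\overline{B_\rho^+};\R^N)$.
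\end{lemma}

Let $\A$ be a constant bilinear form on $\R^{N\times n}$ such that
\begin{equation}\label{LH}
|\A|\le\Lambda,\qquad\int|D\zeta|^2\le\Lambda\int\A(D\zeta,D\zeta)\quad\text{for all }\zeta\in C_c^\infty(B_1;\R^N).
\end{equation}
The second condition is equivalent to that of Legendre--Hadamard. A map $w$ is \emph{$\A$-harmonic} in an open set if $\int\A(Dw,D\zeta)=0$ for all smooth $\zeta$ with compact support in that set.

\begin{lemma}\label{lem:linear}
Assume \eqref{LH}. If $w\in W^{1,2}(B_r;\R^N)$ is $\A$-harmonic, then $w$ is smooth on $\overline{B_{r/2}}$ and
\[
r^2\sup_{B_{r/2}}|D^2w|^2\le c(n,N,\Lambda)\fint_{B_r}|Dw|^2 .
\]
The same holds with $B_r^+$ and $B_{r/2}^+$ in place of $B_r$ and $B_{r/2}$, if $w$ has zero trace on $B_r\cap\partial\R^n_+$.
\end{lemma}

\section{A Caccioppoli type inequality and higher integrability}\label{sec:cacc}

\subsection{The Caccioppoli type inequality}

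\begin{lemma}\label{lem:cacc}
Let $\Psi\in\K$, $\Lambda\ge1$ and $K\ge0$. Let $w\in W^{1,1}(B_r;\R^N)$ with $\Psi(|Dw|)\in L^1(B_r)$ satisfy
\begin{equation}\label{qmin}
\int_{B_t}\Psi(|Dw|)\le\Lambda\int_{B_t}\Psi\big(|D((1-\eta)w)|\big)+Kr^n
\end{equation}
for all $0<t\le r$ and $\eta\in C_c^\infty(B_t;[0,1])$. Then, with $c=c(n,q,\Lambda)$,
\[
\fint_{B_{3r/4}}\Psi(|Dw|)\le c\,\Psi\Big(\fint_{B_r}\frac{|w|}{r}\Big)+cK .
\]
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Put $I(t):=\int_{B_t}\Psi(|Dw|)$ and $M:=\fint_{B_1}|w|$, and let $0<\rho<\rho+2d\le1$. Use \eqref{qmin} with $t=\rho+d$, $\eta=1$ on $B_\rho$ and $|D\eta|\le2/d$. This gives
\begin{equation}\label{hole}
I(\rho)\le c_0\big(I(\rho+2d)-I(\rho)\big)+c_0\int_{B_{\rho+d}}\Psi\Big(\frac{|w|}d\Big)+K .
\end{equation}
Let $0<\tau<1$. Comparing $w(x)$ with its mean over $B_{\tau d}(x)$, we have for a.e.\ $x\in B_{\rho+d}$
\[
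\frac{|w(x)|}{d}\le\frac{M}{(\tau d)^{n+1}}+\tau\fint_{B_1}\int_0^1|Dw(x+t\tau d\,z)|\dd t\dd z .
\]
By \eqref{K}, \eqref{jensen} and Fubini's theorem,
\[
\int_{B_{\rho+d}}\Psi\Big(\frac{|w|}d\Big)\le c_1(\tau d)^{-(n+1)q}\Psi(M)+c_1\tau I(\rho+2d).
\]
Fix $\tau$ with $c_0c_1\tau\le\frac12$, insert this in \eqref{hole} and add $c_0I(\rho)$ to both sides. We obtain
\[
I(\rho)\le\beta I(\rho+2d)+c\,d^{-(n+1)q}\Psi(M)+K,\qquad\beta:=\frac{c_0+1/2}{c_0+1}<1 .
\]
Apply this successively with $\rho=1-\frac1j$ and $\rho+2d=1-\frac1{j+1}$, for $j=4,5,\dots$. Since $I(1)<\infty$,
\[
I(3/4)\le c\sum_{j\ge4}\beta^{j-4}j^{2(n+1)q}\big(\Psi(M)+K\big)\le c\big(\Psi(M)+K\big).\qedhere
\]
\end{proof}

\subsection{Flattening and the excess}

From now on $u$ is as in Theorem~\ref{thm:main} and $x_0\in\partial\Omega$. The hypotheses are invariant under rigid motions, so let $x_0=0$ and $\bnu=e_n$. Near $0$ the domain is $\{x_n>\gamma(x')\}$, where $\gamma\in C^1$, $\gamma(0)=0$ and $D\gamma(0)=0$. Put $T(y):=(y',y_n+\gamma(y'))$. Fix $R\in(0,\frac12]$ so small that $T(B_R)\cap\Omega=T(B_R^+)$ and $|D\gamma(y')|\le\frac12$ for $|y'|\le R$. On $B_R$ the map $T$ is a volume preserving, $2$-Lipschitz $C^1$ diffeomorphism, and $|DT-I|=|(DT)^{-1}-I|=|D\gamma|$. Define
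\[
v:=(u-g)\circ T\ \text{ in }B_R^+,\qquad v:=0\ \text{ in }B_R\setminus B_R^+,
\]
so that $v\in W^{1,\phi}(B_R;\R^N)$. For $y\in B_R^+$ let
\[
F(y,a,Q):=f\big(T(y),\,a+g(T(y)),\,Q\,DT(y)^{-1}+Dg(T(y))\big).
\]

Suppose that $\zeta\in W^{1,\phi}(B_R;\R^N)$ has compact support in a ball $B\subset B_R$ and vanishes outside $\R^n_+$. Translating $\zeta$ upwards and mollifying shows that $\zeta\circ T^{-1}\in W_0^{1,\phi}(\Omega;\R^N)$. The minimality of $u$ therefore gives
\begin{equation}\label{min}
\int_{B\cap\R^n_+}F(y,v,Dv)\dd y\le\int_{B\cap\R^n_+}F(y,v+\zeta,Dv+D\zeta)\dd y .
\end{equation}
By \ref{F4} and \ref{F5}, $f(\cdot,\cdot,0)$ is bounded on $\Omega_1(0)\times\R^N$. Hence \ref{F1} implies
\begin{equation}\label{growth}
c^{-1}\phi(|Q|)-c\le F(y,a,Q)\le c\,\phi(|Q|)+c .
\end{equation}

We call an affine map $\ell:\R^n\to\R^N$ \emph{admissible} in a ball $B$ if it vanishes on $B\cap\partial\R^n_+$. This is no condition when $B\subset\R^n_+$. For $B_r(y)\subset B_R$ we define the \emph{excess}
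\[
E(y,r,\ell):=\frac1{r^{n+1}\lambda(\ell)}\int_{B_r^+(y)}|v-\ell|,\qquad\text{where}\quad\lambda(\ell):=1+|D\ell+Dg(0)| .
\]
Note that $1+|D\ell|\le c\lambda(\ell)$.

\subsection{Higher integrability}

\begin{lemma}\label{lem:high}
There are $s>1$ and $c$ with the following property. If $y\in\R^n_+$, $B_r(y)\subset B_R$, $\ell$ is admissible in $B_r(y)$ and $E(y,r,\ell)\le1$, then
\[
\Big(\fint_{B_{r/3}(y)}\phi(1+|Dv|)^s\Big)^{1/s}\le c\,\phi(\lambda(\ell)).
\]
\end{lemma}

\begin{proof}
Put $G:=\phi(1+|Dv|)$. Let $B_\rho(x)\subset B_R$ and $a\in\R^N$, with $a=0$ unless $B_\rho(x)\subset\R^n_+$. By \eqref{growth} and \eqref{min} with $\zeta=-\eta(v-a)$, the map $v-a$ satisfies \eqref{qmin} on $B_\rho(x)$ with $\Psi=\phi$ and $\Lambda,K\le c$. Lemma~\ref{lem:cacc} yields
\begin{equation}\label{cacc1}
\fint_{B_{3\rho/4}(x)}G\le c\,\phi\Big(1+\fint_{B_\rho(x)}\frac{|v-a|}\rho\Big).
\end{equation}
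Suppose that $B_{3\rho/2}(x)\subset B_R$. If $B_\rho(x)\subset\R^n_+$, take $a=(v)_{B_{3\rho/2}(x)}$. Otherwise $a=0$, and $v$ vanishes on a fixed fraction of $B_{3\rho/2}(x)$. In both cases Poincar\'e's inequality and \eqref{jensen} for $\phi^{1/p}$ give
\[
\fint_{B_{3\rho/4}(x)}G\le c\,\phi\Big(\fint_{B_{3\rho/2}(x)}(1+|Dv|)\Big)\le c\Big(\fint_{B_{3\rho/2}(x)}G^{1/p}\Big)^p .
\]
By Lemma~\ref{lem:gehring}, $(\fint_{B_{3r/8}(y)}G^s)^{1/s}\le c\fint_{B_{3r/4}(y)}G$. Now use \eqref{cacc1} on $B_r(y)$, with $a=\ell(y)$ if $B_r(y)\subset\R^n_+$ and $a=0$ otherwise. Since $\ell$ is admissible, $|\ell-a|\le2r|D\ell|$ on $B_r(y)$. Thus $\fint_{B_r(y)}|v-a|\le cr\lambda(\ell)$, and the claim follows.
\end{proof}

\section{Partial regularity at the boundary}\label{sec:reg}

\subsection{The rescaled integrands}

\begin{lemma}\label{lem:H}
Let $f_0=f(x,a,\cdot)$ for some $(x,a)\in\Omega\times\R^N$. Let $P\in\R^{N\times n}$, $\lambda=1+|P|$, $0<\eps\le1$ and $\Psi=\Psi_{\lambda,\eps}$, and put
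\[
H(Z):=\frac{f_0(P+\eps\lambda Z)-f_0(P)-\eps\lambda\,Df_0(P)\cdot Z}{\eps^2\phi(\lambda)} .
\]
Then, with constants independent of $x,a,P$ and $\eps$:
\begin{enumerate}[label={\rm(\roman*)},itemsep=2pt]
\item $|D^2H(0)|\le c$, and $|D^2H(Z)-D^2H(0)|\le c\,\omega_1(\eps|Z|)$ if $\eps|Z|\le\frac12$;
\item $|H(Z+W)-H(Z)|\le\tau\Psi(|Z|)+c_\tau\Psi(|W|)$ for every $\tau>0$; in particular $|H(W)|\le c\Psi(|W|)$;
\item $\int_{B_1}\Psi(|D\zeta|)\le c\int_{B_1}H(D\zeta)$ for all $\zeta\in W_0^{1,\phi}(B_1;\R^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D^2H(Z)=\lambda^2D^2f_0(P+\eps\lambda Z)/\phi(\lambda)$, (i) follows from \ref{F2} and \ref{F6}.

Next, $|DH(Z)|\le c\Psi(|Z|)/|Z|$ for $Z\neq0$. If $\eps|Z|\le\frac12$, this follows from (i), $DH(0)=0$ and \eqref{Psi1}. If $\eps|Z|>\frac12$, then \ref{F2} gives
\[
|DH(Z)|\le\frac{2L\lambda\,\phi'(\lambda(1+\eps|Z|))}{\eps\phi(\lambda)}\le2Lq\,\frac{1+\eps|Z|}{\eps|Z|}\,\frac{\Psi(|Z|)}{|Z|}\le6Lq\,\frac{\Psi(|Z|)}{|Z|}.
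\]
As $\Psi(t)/t$ is non-decreasing, we deduce
\[
|H(Z+W)-H(Z)|\le c\,\Psi(|Z|+|W|)\frac{|W|}{|Z|+|W|}.
\]
For $0<t<1$ the right-hand side is at most $ct\Psi(|Z|)$ if $|W|\le t|Z|$, and at most $ct^{-q}\Psi(|W|)$ otherwise. This proves (ii).

By scaling, \ref{F3} holds on every ball. Applied to $\eps\lambda\zeta$ it gives (iii) for $\zeta\in C_c^\infty$, because $\int D\zeta=0$ and $t^2\phi''(t)\ge c^{-1}\phi(t)$. The general case follows by density, since $H$ and $\Psi$ are continuous and, by (ii) and \eqref{Psi2}, grow at most like $\phi$.
\end{proof}

\subsection{The excess estimate}

\begin{proposition}\label{prop:step}
There is $\theta_0\in(0,\frac1{64}]$ such that for every $\theta\in(0,\theta_0]$ there are $\eps\in(0,1]$ and $\delta\in(0,R/2]$ with the following property. If $y\in\R^n_+$, $\ell$ is admissible in $B_r(y)$ and
\begin{equation}\label{small}
|y|+r\lambda(\ell)\le\delta,\qquad E(y,r,\ell)\le\eps,
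\end{equation}
then there is an affine map $\ell'$, admissible in $B_{\theta r}(y)$, such that
\begin{equation}\label{next}
\lambda(\ell')\le2\lambda(\ell),\qquad E(y,\theta r,\ell')\le\eps .
\end{equation}
\end{proposition}

\begin{proof}
The quantity
\[
\kappa(\delta):=\V(2\delta)+\omega(\delta)+\sup_{y\in B_\delta^+}\big(|D\gamma(y')|+|Dg(T(y))-Dg(0)|\big)
\]
tends to $0$ with $\delta$. Put $\eps_k:=1/k$ and choose $\delta_k\in(0,R/2]$ such that, with $s$ from Lemma~\ref{lem:high},
\begin{equation}\label{deltak}
\kappa(\delta_k)^{1-1/s}\le\eps_k^3 .
\end{equation}
Suppose that, for some $\theta\in(0,\frac1{64}]$, none of the pairs $(\eps_k,\delta_k)$ has the stated property, and let $(y_k,r_k,\ell_k)$ be counterexamples. We shall reach a contradiction if $\theta$ is small enough. No constant $c$ below depends on $k$ or $\theta$.

\medskip\noindent\textbf{Step 1: Rescaling and freezing.}
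Put $P_k:=D\ell_k+Dg(0)$, $\lambda_k:=\lambda(\ell_k)=1+|P_k|$, $h_k:=(y_k)_n/r_k$ and $\Pi_k:=\{z_n>-h_k\}$. Throughout this step $y=y_k+r_kz$ with $z\in B_1$, so that $|y|<\delta_k$. Define
\[
w_k(z):=\frac{v(y)-\ell_k(y)}{\eps_k\lambda_kr_k}\ \text{ in }B_1\cap\Pi_k,\qquad w_k:=0\ \text{ in }B_1\setminus\Pi_k .
\]
Since $\ell_k$ is admissible, $w_k\in W^{1,\phi}(B_1;\R^N)$. By \eqref{small}, $\int_{B_1}|w_k|\le1$.

The set $T(B^+_{r_k}(y_k))$ lies in $\Omega_{2r_k}(T(y_k))$. Let $m_k:=m_{T(y_k),2r_k}$ be the function in \ref{F4}, and pick a point $x_k\in\Omega_{2r_k}(T(y_k))$ where $m_k$ does not exceed its mean. Then $m_k(x_k)\le\kappa(\delta_k)$. Let $H_k$ and $\Psi_k$ be the functions of Lemma~\ref{lem:H} for $f_k:=f(x_k,\ell_k(y_k)+g(0),\cdot)$, $P_k$ and $\eps_k$. For $z\in B_1\cap\Pi_k$ put
\[
F_k(z,b,Z):=\frac{F\big(y,\,\ell_k(y)+\eps_k\lambda_kr_kb,\,D\ell_k+\eps_k\lambda_kZ\big)-f_k(P_k)-\eps_k\lambda_kDf_k(P_k)\cdot Z}{\eps_k^2\phi(\lambda_k)},
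\]
and let $F_k(z,b,Z):=H_k(Z)$ for the other $z\in B_1$. If $\zeta\in W^{1,\phi}$ has compact support in $B_t\subset B_1$ and vanishes outside $\Pi_k$, then $\int D\zeta=0$, and \eqref{min} becomes
\begin{equation}\label{mink}
\int_{B_t}F_k(z,w_k,Dw_k)\le\int_{B_t}F_k(z,w_k+\zeta,Dw_k+D\zeta).
\end{equation}

We now compare $F_k$ with $H_k$. Let $z\in B_1\cap\Pi_k$ and $Q:=D\ell_k+\eps_k\lambda_kZ$. Then $\eps_k^2\phi(\lambda_k)(F_k-H_k)$ equals
\[
f\big(T(y),\,\ell_k(y)+\eps_k\lambda_kr_kb+g(T(y)),\,Q\,DT(y)^{-1}+Dg(T(y))\big)-f\big(x_k,\,\ell_k(y_k)+g(0),\,Q+Dg(0)\big).
\]
The third arguments differ by at most $\kappa(\delta_k)(1+|Q|)$. By \eqref{small} the second arguments differ by at most $c\delta_k(1+|b|)$, and $\omega(c\delta_k(1+|b|))\le c\,\omega(\delta_k)(1+|b|)$ by concavity. We change one argument at a time, using \ref{F2}, \ref{F5} and \ref{F4}. Since $\kappa(\delta_k)$, $\omega$ and $m_k$ are bounded, the difference is in modulus at most
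\[
c\min\big\{1,\ m_k(T(y))+\kappa(\delta_k)(1+|b|)\big\}\,\phi(1+|Q|).
\]
Let $\sigma_k(z)$ denote this minimum for $b=w_k(z)$, and let $\sigma_k:=0$ outside $\Pi_k$. As $1+|Q|\le c\lambda_k(1+\eps_k|Z|)$, \eqref{Psi2} gives
\begin{equation}\label{freeze}
|F_k(z,b,Z)-H_k(Z)|\le c\,\sigma_k(z)\big(\eps_k^{-2}+\Psi_k(|Z|)\big)\qquad\text{if }|b|\le1+|w_k(z)| .
\end{equation}

We have $0\le\sigma_k\le1$, and $\int_{B_1}\sigma_k\le c\kappa(\delta_k)$ by \ref{F4} and $\int_{B_1}|w_k|\le1$. Furthermore, \eqref{Psi2} gives
\[
\eps_k^2\Psi_k(|Dw_k(z)|)\le\frac{\phi(\lambda_k+|Dv(y)-D\ell_k|)}{\phi(\lambda_k)}\le c+c\,\frac{\phi(|Dv(y)|)}{\phi(\lambda_k)},
\]
which is bounded in $L^s(B_{1/3})$ by Lemma~\ref{lem:high}. By H\"older's inequality and \eqref{deltak},
\begin{equation}\label{error}
K_k:=\int_{B_{1/3}}\sigma_k\big(\eps_k^{-2}+\Psi_k(|Dw_k|)\big)\le c\,\eps_k^{-2}\kappa(\delta_k)^{1-1/s}\le c\,\eps_k .
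\end{equation}

\medskip\noindent\textbf{Step 2: Energy bound.}
Let $t\le\frac13$ and $\eta\in C_c^\infty(B_t;[0,1])$. Write $w_k=\zeta+\psi$ with $\zeta:=\eta w_k$ and $\psi:=(1-\eta)w_k$. We compare $w_k$ with $\psi$ in \eqref{mink} and use \eqref{freeze} on both sides. Since $\sigma_k\le1$ and $|H_k(Z)|\le c\Psi_k(|Z|)$,
\[
\int_{B_t}H_k(Dw_k)\le\int_{B_t}F_k(z,\psi,D\psi)+cK_k\le c\int_{B_t}\Psi_k(|D\psi|)+cK_k .
\]
On the other hand, by Lemma~\ref{lem:H}(iii) and (ii),
\[
c^{-1}\int_{B_t}\Psi_k(|D\zeta|)\le\int_{B_t}H_k(D\zeta)\le\int_{B_t}\Big(H_k(Dw_k)+\tau\Psi_k(|D\zeta|)+c_\tau\Psi_k(|D\psi|)\Big).
\]
Fix $\tau$ small and absorb the term containing it. Together with $|Dw_k|\le|D\zeta|+|D\psi|$, the two estimates give
\[
\int_{B_t}\Psi_k(|Dw_k|)\le c\int_{B_t}\Psi_k(|D\psi|)+cK_k .
\]
This is \eqref{qmin} with $r=\frac13$. By Lemma~\ref{lem:cacc}, \eqref{Psi1}, \eqref{error} and $\int_{B_1}|w_k|\le1$,
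\begin{equation}\label{energy}
\int_{B_{1/4}}\Psi_k(|Dw_k|)\le c .
\end{equation}

\medskip\noindent\textbf{Step 3: The limit is $\A$-harmonic.}
By \eqref{Psi1}, $t^2\le2\Psi_k(t)$ if $\eps_kt\le1$, and $t\le2\eps_k\Psi_k(t)$ otherwise. So \eqref{energy} shows that $Dw_k$ is the sum of a sequence bounded by $c$ in $L^2(B_{1/4})$ and a sequence tending to $0$ in $L^1(B_{1/4})$. Along a subsequence, therefore,
\[
w_k\to w\ \text{ and }\ Dw_k\rightharpoonup Dw\ \text{ in }L^1(B_{1/4}),\qquad h_k\to h\in[0,\infty],\qquad D^2H_k(0)\to\A .
\]
Here $w\in W^{1,2}(B_{1/4};\R^N)$, $\|Dw\|_{L^2(B_{1/4})}\le c$, and $w=0$ outside $\Pi:=\{z_n>-h\}$. By Lemma~\ref{lem:H}(i), $H_k(Z)\to\frac12\A(Z,Z)$ locally uniformly. Passing to the limit in Lemma~\ref{lem:H}(iii) with the help of \eqref{Psi1}, we see that $\A$ satisfies \eqref{LH} with $\Lambda\le c$.

Let $\zeta\in C_c^\infty(B_{1/4}\cap\Pi;\R^N)$ with $|\zeta|\le1$ and $|D\zeta|\le1$. For large $k$ its support lies in $\Pi_k$. Since $\Psi_k(t+1)\le c(1+\Psi_k(t))$, \eqref{mink} and \eqref{freeze} give
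\begin{equation}\label{almost}
\int_{B_{1/4}}\big(H_k(Dw_k+D\zeta)-H_k(Dw_k)\big)\ge-cK_k .
\end{equation}
We claim that, given $\tau>0$, for all large $k$, all $Z$ and all $|W|\le1$,
\begin{equation}\label{remainder}
\big|H_k(Z+W)-H_k(Z)-\A(Z,W)-\tfrac12\A(W,W)\big|\le2\tau\big(1+\Psi_k(|Z|)\big).
\end{equation}
By Lemma~\ref{lem:H}(ii), the left-hand side is at most $\tau\Psi_k(|Z|)+c_\tau(1+|Z|)$. By \eqref{Psi1}, $t\le(t^{-1}+\eps_k)\Psi_k(t)$. This proves \eqref{remainder} for large $k$ and $|Z|\ge M$, with $M$ depending on $\tau$ but not on $k$. For $|Z|\le M$ it follows from the locally uniform convergence of $H_k$.

Insert \eqref{remainder} in \eqref{almost}, use \eqref{energy} and \eqref{error}, and let $k\to\infty$ and then $\tau\to0$. We obtain
\[
\int_{B_{1/4}}\big(\A(Dw,D\zeta)+\tfrac12\A(D\zeta,D\zeta)\big)\ge0 .
\]
Replacing $\zeta$ by $\pm t\zeta$, dividing by $t$ and letting $t\searrow0$, we conclude that $w$ is $\A$-harmonic in $B_{1/4}\cap\Pi$.

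\medskip\noindent\textbf{Step 4: The new affine map.}
Apply Lemma~\ref{lem:linear} on $B_{1/16}$ if $h\ge\frac1{16}$, and on the half ball $B_{3/16}(-he_n)\cap\Pi$ otherwise. In either case $w$ is smooth on the closure of the convex set $B_{1/32}\cap\Pi$, and $|D^2w|\le c$ there.

If $h>\theta$, let $\pi$ be the first order Taylor polynomial of $w$ at $0$, and put $\pi_k:=\pi$. If $h\le\theta$, let $\pi$ be that of $w|_{\overline\Pi}$ at $-he_n$. In this case $\pi(z)=(z_n+h)\xi$ for some $\xi\in\R^N$, because $w=0$ on $\partial\Pi$, and we put $\pi_k(z):=(z_n+h_k)\xi$. For large $k$ the map $\pi_k$ vanishes on $B_\theta\cap\partial\Pi_k$, this set being empty in the first case. In both cases Taylor's formula gives
\[
\lim_{k\to\infty}\int_{B_\theta\cap\Pi_k}|w_k-\pi_k|=\int_{B_\theta\cap\Pi}|w-\pi|\le c_*\theta^{n+2},
\]
where $c_*>0$ does not depend on $\theta$ or on the sequence. For large $k$ the affine map
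\[
\ell_k'(y):=\ell_k(y)+\eps_k\lambda_kr_k\,\pi_k\Big(\frac{y-y_k}{r_k}\Big)
\]
is thus admissible in $B_{\theta r_k}(y_k)$. Since $|D\ell_k'-D\ell_k|=\eps_k\lambda_k|D\pi|$, we have $\lambda(\ell_k')/\lambda_k\to1$. Hence
\[
\lim_{k\to\infty}\frac{E(y_k,\theta r_k,\ell_k')}{\eps_k}=\lim_{k\to\infty}\frac{\lambda_k}{\lambda(\ell_k')\,\theta^{n+1}}\int_{B_\theta\cap\Pi_k}|w_k-\pi_k|\le c_*\theta .
\]
If $\theta\le\theta_0:=\min\{\frac1{64},\frac1{2c_*}\}$, then $\ell_k'$ satisfies \eqref{next} for large $k$. This contradicts the choice of $(y_k,r_k,\ell_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{regular}, there are radii $\rho_j\to0$ and a matrix $P$ such that
\begin{equation}\label{lebesgue}
\lim_{j\to\infty}\fint_{\Omega_{\rho_j}(x_0)}|Du-P|\dd x=0 .
\end{equation}

\medskip\noindent\textbf{Step 1: The excess is small at some scale.}
Put $r_j:=\rho_j/2$ and $v_j(z):=v(r_jz)/r_j$. Since $T(B_{r_j}^+)\subset\Omega_{\rho_j}(0)$ and $DT(0)=I$, \eqref{lebesgue} gives $Dv_j\to P-Dg(0)$ in $L^1(B_1^+)$. The maps $v_j$ vanish on $B_1\setminus B_1^+$, so by Poincar\'e's inequality they converge in $W^{1,1}(B_1)$. The limit is affine on $B_1^+$ and zero on the rest of $B_1$. Being a Sobolev map, it agrees on $B_1^+$ with $\ell_0(z):=z_n\xi$ for some $\xi\in\R^N$. The map $\ell_0$ is admissible in every ball, and
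\[
E(0,r_j,\ell_0)\le\int_{B_1^+}|v_j-\ell_0|\to0 .
\]

\medskip\noindent\textbf{Step 2: Iteration.}
Given $\alpha\in(0,1)$, fix $\theta\le\theta_0$ with $2\theta\le\theta^\alpha$, and take $\eps$ and $\delta$ from Proposition~\ref{prop:step}. By Step~1 there is $r>0$ with $r\lambda(\ell_0)<\delta$ and $E(0,r,\ell_0)<\eps$. By continuity in $y$, there is $\rho\in(0,r/2]$ such that $(y,r,\ell_0)$ satisfies \eqref{small} for every $y\in B_\rho^+$.

Fix such a $y$. Since $2\theta\le1$, conclusion \eqref{next} reproduces hypothesis \eqref{small} at the radius $\theta r$. By induction we find affine maps $\ell_i$, admissible in $B_{\theta^ir}(y)$, with
\[
\lambda(\ell_i)\le2^i\lambda(\ell_0),\qquad E(y,\theta^ir,\ell_i)\le1\qquad(i=0,1,2,\dots).
\]
Consequently
\[
\int_{B^+_{\theta^ir}(y)}|v(x)-\ell_i(y)|\dd x\le c\,(\theta^ir)^{n+1}\lambda(\ell_i)\le c\,r^{1-\alpha}\lambda(\ell_0)\,(\theta^ir)^{n+\alpha}.
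\]
Every $t\in(0,r]$ lies in some interval $(\theta^{i+1}r,\theta^ir]$, so Lemma~\ref{lem:campanato} gives $v\in C^{0,\alpha}(\overline{B_\rho^+};\R^N)$. Therefore $u=g+v\circ T^{-1}$ belongs to $C^{0,\alpha}(U\cap\overline\Omega;\R^N)$ with $U:=T(B_\rho)$. \qed

\begin{remark}
Condition \eqref{regular} entered only through \eqref{lebesgue}. The conclusion thus holds at every boundary point where \eqref{lebesgue} is satisfied for some matrix $P$, which need not be of the form $b\otimes\bnu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, A regularity theorem for minimizers of quasiconvex integrals, \emph{Arch. Rational Mech. Anal.} \textbf{99} (1987), 261--281.

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} \textbf{40} (1987), 803--847.

\bibitem{Beck} L. Beck, Boundary regularity for elliptic problems with continuous coefficients, \emph{J. Convex Anal.} \textbf{16} (2009), 287--320.

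\bibitem{BDHS} V. B\"ogelein, F. Duzaar, J. Habermann and C. Scheven, Partial H\"older continuity for discontinuous elliptic problems with VMO-coefficients, \emph{Proc. Lond. Math. Soc.} \textbf{103} (2011), 371--404.

\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math.} \textbf{130} (1989), 189--213.

\bibitem{CO} P. Celada and J. Ok, Partial regularity for non-autonomous degenerate quasi-convex functionals with general growth, \emph{Nonlinear Anal.} \textbf{194} (2020), 111473.

\bibitem{DE} L. Diening and F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, \emph{Forum Math.} \textbf{20} (2008), 523--556.

\bibitem{DLSV} L. Diening, D. Lengeler, B. Stroffolini and A. Verde, Partial regularity for minimizers of quasi-convex functionals with general growth, \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 3594--3616.

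\bibitem{DGG} F. Duzaar, A. Gastel and J. F. Grotowski, Partial regularity for almost minimizers of quasi-convex integrals, \emph{SIAM J. Math. Anal.} \textbf{32} (2000), 665--687.

\bibitem{Evans} L. C. Evans, Quasiconvexity and partial regularity in the calculus of variations, \emph{Arch. Rational Mech. Anal.} \textbf{95} (1986), 227--252.

\bibitem{FM} M. Foss and G. Mingione, Partial continuity for elliptic problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{25} (2008), 471--503.

\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} \textbf{148} (1982), 31--46.

\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GM} E. Giusti and M. Miranda, Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari, \emph{Arch. Rational Mech. Anal.} \textbf{31} (1968), 173--184.

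\bibitem{GSS} C. Goodrich, G. Scilla and B. Stroffolini, Partial regularity for minimizers of discontinuous quasiconvex integrals with general growth, arXiv:2101.09472.

\bibitem{Ham96} C. Hamburger, Partial regularity for minimizers of variational integrals with discontinuous integrands, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{13} (1996), 255--282.

\bibitem{Ham07} C. Hamburger, Partial boundary regularity of solutions of nonlinear superelliptic systems, \emph{Boll. Unione Mat. Ital. Sez. B} (8) \textbf{10} (2007), 63--81.

\bibitem{Irving} C. Irving, Partial regularity for minima of higher-order quasiconvex integrands with natural Orlicz growth, arXiv:2111.14740.

\bibitem{JO} S. Jeong and J. Ok, Double phase quasiconvex functionals and their partial regularity theory, arXiv:2603.19696.

\bibitem{Li} Z. Li, Partial regularity for $\omega$-minimizers of quasiconvex functionals, arXiv:2201.11044.

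\bibitem{Ok} J. Ok, Boundary partial H\"older regularity for elliptic systems with non-standard growth, \emph{Electron. J. Differential Equations} \textbf{2018}, No.~84, 1--25.

\bibitem{OSS} J. Ok, G. Scilla and B. Stroffolini, Boundary partial regularity for minimizers of discontinuous quasiconvex integrals with general growth, \emph{Commun. Pure Appl. Anal.} \textbf{21} (2022), 4173--4214; arXiv:2108.11796.

\bibitem{Savin} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} \textbf{32} (2007), 557--578.

\bibitem{Widman} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
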